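\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rmk}{Remark}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Ex}{Example}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[The distribution of curvature and the spectrum]{The distribution of Ollivier-Ricci curvature and the whole spectrum of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_0\leq\dots\leq\lambda_{N-1}$ be the eigenvalues of the
normalized Laplace operator of a finite connected graph $(V,E)$. We
show that if the Ollivier-Ricci curvature is at least $k>0$ on all
but $r$ edges, then
\begin{equation*}
\#\Big\{i\geq 1:\lambda_i\leq \frac k2\Big\}\leq
r\Big(3+\log_9\frac{|E|}{r}\Big),
\end{equation*}
and the same holds for the eigenvalues above $2-k/2$. Nothing is
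assumed about the exceptional edges or the degrees, and the bound is
optimal up to the logarithmic factor. We also prove that the sum of
the first $j$ nonzero eigenvalues is at least the total curvature of
some forest with $j$ edges, and we count small eigenvalues in terms of
the negatively curved edges alone. In the opposite direction, we bound
the eigenvalues from above by the quadratic mean of the amount by
which the curvature falls short of the contribution of triangles and
loops. In particular, in a large triangle-free graph of bounded
degree, the proportion of negatively curved edges is at least a
constant times $\lambda_1^2$.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about what the curvature of a graph says about its
spectrum when the curvature varies from edge to edge. The curvature
$\kappa(x,y)$ of Ollivier \cite{Oll} measures how much closer two
random walkers at $x$ and $y$ can be brought in one step. If it is at
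least $k$ on every edge, then the nonzero eigenvalues of the
normalized Laplace operator obey
\begin{equation}\label{olli}
k\leq\lambda_1\leq\dots\leq\lambda_{N-1}\leq 2-k.
\end{equation}
This estimate sees only the worst edge, and one edge of nonpositive
curvature makes it void. Ollivier \cite[Problem G]{Oll2} asked whether
the uniform lower bound can be relaxed. Bauer-Jost-Liu \cite{BJL}
answered by replacing one step of the walk by $t$ steps. Their bound
still involves the minimum of a curvature, now on the $t$-th
neighborhood graph, and it still concerns the two extreme eigenvalues.

For $\lambda_1$, sensitivity to a single edge cannot be avoided, since
two large complete graphs joined by an edge have a very small spectral
gap. But that graph has only \emph{one} small nonzero eigenvalue. This
suggests comparing the whole spectrum with the whole list
$\kappa_{(1)}\leq\kappa_{(2)}\leq\dots$ of edge curvatures. Can a few
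badly curved edges create many small eigenvalues? The question also
arises in network analysis, where edges of low curvature are used to
separate communities, see e.g.\ Ni-Lin-Luo-Gao \cite{NLLG}. Eigenvalue
interlacing does not settle it, because deleting, contracting or
reweighting an edge changes the curvature of the edges around it.

Our main result, Theorem \ref{Tcount}, shows that they cannot. For an
unweighted graph with $\kappa_{(m+1)}>0$ it gives
\begin{equation}\label{main}
\frac{\kappa_{(m+1)}}{2}<\lambda_j\quad\text{and}\quad
\lambda_{N-j}<2-\frac{\kappa_{(m+1)}}{2}
\qquad\text{for }j>m\Big(3+\log_9\frac{|E|}{m}\Big).
\end{equation}
The $m$ exceptional edges may have any curvature and any position, and
the degrees are unrestricted. The proof has two ingredients. First, a
maximum principle shows that a combination of slowly decaying
eigenfunctions is controlled by the history of its gradient on the
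exceptional edges. Second, self-adjointness allows us to compress this
history into logarithmically many numbers per edge. The same method
counts small eigenvalues when the curvature is only nonnegative away
from the exceptional edges (Theorem \ref{Tnonneg}). For sums of
eigenvalues, neither the logarithm nor the factor $1/2$ is needed. By
Theorem \ref{Tforest},
\begin{equation}\label{major}
\lambda_1+\dots+\lambda_j\geq\kappa_{(1)}+\dots+\kappa_{(j)}
\qquad\text{for }1\leq j\leq N-1,
\end{equation}
and likewise at the top of the spectrum. The case $j=1$ is
\eqref{olli}.

We then turn to upper bounds. It is shown in \cite{BJL} that
$\kappa(x,y)$ is at most a quantity $I(x,y)$ that records the
triangles and loops at the edge $xy$. For unweighted graphs of degree
at most $d$, Theorem \ref{Tupper} gives
\begin{equation}\label{upper}
\lambda_j\leq C_d\Big(\|I-\kappa\|_2+(j/N)^{c_d}\Big),
\end{equation}
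where $\|\cdot\|_2$ is the quadratic mean over the edges. The exponent
$2$ does not depend on $d$. All four theorems are proved for weighted
graphs with loops.

Among earlier results with variable curvature, Veysseire \cite{Vey}
bounded $\lambda_1$ of a positively curved manifold from below by the
harmonic mean of the Ricci curvature. M\"unch-Rose \cite{MR} treated
graphs whose Bakry-\'Emery curvature is positive in a spectral sense.
Both concern the first eigenvalue. Hehl-M\"unch \cite{HM} used
Ollivier curvature to bound the first Betti number. For graphs of
everywhere nonnegative Ollivier curvature, M\"unch \cite{Mun} estimated
$\lambda_1$ in terms of the diameter. Their expansion and growth are
now well understood, see M\"unch-Salez \cite{MS},
Brena-Hutchcroft-M\"unch \cite{BHM}, Bai-Cheng-Hua \cite{BCH} and
Ding-Liu-Zhou \cite{DLZ}. The result closest to \eqref{upper} is due to
Salez \cite{Sal}: in sparse expanders a positive proportion of the
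edges is negatively curved, even for the lazy walk. His proof uses
compactness and gives no rate. For triangle-free graphs and the
curvature used here, \eqref{upper} gives a quadratic rate.

Three points remain open. We do not know whether the logarithm in
\eqref{main} can be removed, or whether the third power of the
diameter in Theorem \ref{Tnonneg} can be lowered to the second. Nor
have we been able to replace $I-\kappa$ in \eqref{upper} by the
negative part of $\kappa$ when triangles are present.

\section{The normalized Laplace operator, gradients, and Ollivier-Ricci curvature}
Throughout, $G$ is a finite connected graph with vertex set $V$ and
$N=|V|\geq2$. It has symmetric weights $w_{xy}\geq0$, and loops are
allowed. We write $x\sim y$ if $x\neq y$ and $w_{xy}>0$. The set of
these edges is $E$, so $E$ contains no loops. The distance $d(x,y)$ is
the least number of edges in a path from $x$ to $y$, and $D$ is the
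diameter. We put
\[
d_x=\sum_yw_{xy},\qquad \vol(A)=\sum_{x\in A}d_x,\qquad
\pi(x)=\frac{d_x}{\vol(V)},\qquad m_x(y)=\frac{w_{xy}}{d_x}.
\]
The weights enter our estimates through
\[
\omega=\frac{\sum_{e\in E}w_e}{w_{\min}},\qquad w_{\min}=\min_{e\in E}w_e,
\]
and through a number $q>0$ with $m_x(y)\geq q$ for all $x\sim y$. For
an unweighted graph of degree at most $d$, we have $\omega=|E|$ and may
take $q=1/d$.

\subsection{Eigenvalues and gradients}
Let $Pf(x)=\sum_ym_x(y)f(y)$. The normalized Laplace operator is
$\Delta=P-\mathrm{id}$. It is self-adjoint for the inner product
$(f,g)=\sum_x\pi(x)f(x)g(x)$. We fix orthonormal functions $\varphi_i$
with $\Delta\varphi_i=-\lambda_i\varphi_i$, where
$0=\lambda_0<\lambda_1\leq\dots\leq\lambda_{N-1}\leq2$ and $\varphi_0$
is constant. The lazy walk has the transition operator
$Q=(\mathrm{id}+P)/2$.

Orient the edges arbitrarily. For $e=(x,y)$ let
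$\nabla_ef=f(y)-f(x)$, and put
\[
\Lip(f)=\max_{e\in E}|\nabla_ef|,\qquad
\|f\|_E^2=\sum_{e\in E}w_e(\nabla_ef)^2=\vol(V)\,(f,-\Delta f).
\]
On the span of $\varphi_1,\dots,\varphi_{N-1}$, $\|\cdot\|_E$ is a
Euclidean norm for which these functions are orthogonal.

\begin{Def}
The rank $r(B)$ of a set $B\subseteq E$ is the dimension of the span of
the linear functionals $\nabla_e$, $e\in B$.
\end{Def}
A family of these functionals is independent exactly when its edges
contain no cycle. Thus $r(B)$ is the size of a largest forest in $B$,
and $r(B)\leq|B|\leq\omega$.

\subsection{Curvature}
For probability measures $\mu,\nu$ on $V$, let $W_1(\mu,\nu)$ be the
minimum of $\sum\xi(x',y')d(x',y')$ over all couplings $\xi$ of $\mu$
and $\nu$.

\begin{Def}[Ollivier \cite{Oll}]
For an edge $e=(x,y)$ and an integer $t\geq1$, let
\[
\kappa_t(e)=1-W_1(\delta_xP^t,\delta_yP^t).
\]
The Ollivier-Ricci curvature of $e$ is
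$\kappa(e)=\kappa(x,y)=\kappa_1(e)$.
\end{Def}
Here $\delta_xP^t$ is the law of the walk from $x$ after $t$ steps.
This is one step on the neighborhood graph $G[t]$ used in \cite{BJL},
but we keep the metric of $G$. The curvature of the lazy walk is
covered by adding a loop of weight $d_x$ at each $x$. This halves the
eigenvalues and does not change $\omega$.

\begin{Lem}\label{Lflow}
For each $e\in E$ and $t\geq 1$ there are numbers $c_{e'}$ with
\[
\nabla_eP^tf=\sum_{e'\in E}c_{e'}\nabla_{e'}f\quad\text{for all }f,
\qquad\sum_{e'\in E}|c_{e'}|\leq1-\kappa_t(e).
\]
In particular, $|\nabla_eP^tf|\leq(1-\kappa_t(e))\Lip(f)$.
\end{Lem}
\begin{proof}
For an optimal coupling $\xi$ we have
$\nabla_eP^tf=\sum\xi(x',y')(f(y')-f(x'))$. Expand each difference
along a shortest path from $x'$ to $y'$.
\end{proof}

\section{Estimates for sums and products of eigenvalues in terms of forests}
One obtains \eqref{olli} by looking at an edge where the gradient of an
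eigenfunction is largest. To treat $j$ eigenfunctions together, we
choose $j$ edges where the determinant of their gradients is largest,
as in the proof of Auerbach's lemma. The resulting product inequality
is a counterpart of Schneider's inequality \cite{Sch} between the
eigenvalues and the row sums of a matrix.

\begin{Thm}\label{Tforest}
For every nonempty $J\subseteq\{1,\dots,N-1\}$ there is a forest
$F\subseteq E$ with $|F|=|J|$ such that, for all $t\geq1$,
\[
\prod_{i\in J}|1-\lambda_i|^t\leq\prod_{e\in F}(1-\kappa_t(e)),\qquad
\Big|\sum_{i\in J}(1-\lambda_i)^t\Big|\leq\sum_{e\in F}(1-\kappa_t(e)).
\]
In particular, both $\sum_{i\in J}\lambda_i$ and
$\sum_{i\in J}(2-\lambda_i)$ are at least $\sum_{e\in F}\kappa(e)$.
\end{Thm}
\begin{proof}
Let $j=|J|$ and let $\mathcal V$ be the span of the $\varphi_i$,
$i\in J$. It contains no nonzero constant, so the functionals
$\nabla_e$ span its dual. Choose $e_1,\dots,e_j$ maximizing
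$|\det(\nabla_{e_a}\varphi_i)_{a,i}|$, and call the maximum $M$. Since
$M>0$, these edges form a forest $F$.

The matrix $(\nabla_{e_a}P^t\varphi_i)_{a,i}$ has a determinant of
absolute value $M\prod_{i\in J}|1-\lambda_i|^t$. Expand each of its
rows by Lemma \ref{Lflow}. By multilinearity and the maximality of $M$,
this absolute value is at most $M\prod_a(1-\kappa_t(e_a))$. This proves
the first inequality.

Let $f_1,\dots,f_j$ be the basis of $\mathcal V$ with
$\nabla_{e_b}f_a=\delta_{ab}$. On $\mathcal V$ we have
$\nabla_e=\sum_a(\nabla_ef_a)\nabla_{e_a}$. Replacing $e_a$ by $e$
therefore multiplies the determinant by $\nabla_ef_a$, and maximality
gives $\Lip(f_a)\leq1$. The trace of $P^t$ on $\mathcal V$ is
\[
\sum_{i\in J}(1-\lambda_i)^t=\sum_a\nabla_{e_a}P^tf_a.
\]
Lemma \ref{Lflow} now yields the second inequality. The last assertion
is its case $t=1$.
\end{proof}

This proves \eqref{major}. Taking $J=\{i\geq1:\lambda_i<k\}$ gives an
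inequality of Lieb-Thirring type, where $a_+=\max\{a,0\}$.

\begin{Cor}\label{CLT}
For every real $k$,
\[
\sum_{i\geq1}(k-\lambda_i)_+\leq\sum_{e\in E}(k-\kappa(e))_+,
\]
and the same holds with $2-\lambda_i$ in place of $\lambda_i$.
\end{Cor}

\begin{Ex}
On the unweighted complete graph, $\lambda_i=N/(N-1)$ for $i\geq1$ and
$\kappa=(N-2)/(N-1)$. For $t=1$, both displayed inequalities of
Theorem \ref{Tforest} are then equalities for every $J$.
\end{Ex}

\section{Estimates for the number of extreme eigenvalues in terms of exceptional edges}
Corollary \ref{CLT} still allows one edge of curvature $-1$ to produce
about $2/k$ eigenvalues below $k/2$. Its proof made no real use of
self-adjointness. In this section we use self-adjointness to obtain a
bound that does not depend on $k$. Put
\[
L(r)=r\Big(3+\log_9\frac\omega r\Big)\quad\text{for }0<r\leq\omega,
\qquad L(0)=0.
\]
This function is increasing. For $B\subseteq E$ let
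$|f|_B=\max_{e\in B}|\nabla_ef|$, with $|f|_\emptyset=0$.

\begin{Lem}\label{Lcount}
Let $T$ be one of the operators $P^t$, $-P^t$, $Q$, and write
$T\varphi_i=\tau_i\varphi_i$. Let $B\subseteq E$ have rank $r$, and let
$0<k\leq1$ and $c>0$. Suppose that a seminorm $\|\cdot\|_*$ satisfies,
for all $f$,
\begin{equation}\label{hyp}
\Lip(f)\leq\|f\|_*,\qquad
\|Tf\|_*\leq\max\big\{(1-k)\|f\|_*,\;c\,|Tf|_B\big\}.
\end{equation}
Let $0<\gamma<1$ and $\theta=\gamma/(2-\gamma)$. Then for every integer
$n\geq0$,
\begin{equation}\label{count}
\#\{i\geq1:\tau_i\geq1-\gamma k\}\leq
rn+\frac{c^2\,\omega\,\theta^{2n}}{1-\theta^2}.
\end{equation}
For $\gamma=1/2$ and $c\leq2$, the left side is at most $L(r)$.
\end{Lem}
\begin{proof}
Let $\mathcal V$ be the span of the eigenfunctions counted in
\eqref{count}. Put $\alpha=1-k$ and define $A=\alpha T^{-1}$ on
$\mathcal V$. The eigenvalues of $A$ lie in
$[\alpha,\alpha/(1-\gamma k)]\subset[0,1)$, so $A^s\to0$ as
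$s\to\infty$.

\textbf{Step 1: The gradient is controlled by its history on $B$.}
For $f\in\mathcal V$, apply \eqref{hyp} to $T^{-1}f$. This gives
$\|f\|_*\leq\max\{\|Af\|_*,c|f|_B\}$. Iterating and using $A^sf\to0$,
we obtain
\begin{equation}\label{history}
\Lip(f)\leq c\sup_{s\geq0}|A^sf|_B\qquad\text{for }f\in\mathcal V.
\end{equation}

\textbf{Step 2: Compression of the history.}
Let $Z=(A-\alpha)(1-\alpha A)^{-1}$. Its eigenvalue on
$\varphi_i\in\mathcal V$ is
\[
\frac{\alpha(1-\tau_i)}{\tau_i-\alpha^2}\in
\Big[0,\frac{\gamma(1-k)}{2-\gamma-k}\Big]\subseteq[0,\theta].
\]
The $\varphi_i$ are orthogonal for $\|\cdot\|_E$. Hence
$\|Zf\|_E\leq\theta\|f\|_E$ on $\mathcal V$.

For an integer $s\geq0$, the function
\[
\Big(\frac{\zeta+\alpha}{1+\alpha\zeta}\Big)^s=\sum_{l\geq0}a_{s,l}\,\zeta^l
\]
is holomorphic near the closed unit disc and has modulus one on the
unit circle. Thus $\sum_la_{s,l}^2=1$ and $A^s=\sum_la_{s,l}Z^l$.
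Define
\[
\mathcal U=\{f\in\mathcal V:\nabla_eZ^lf=0\text{ for all }e\in B
\text{ and }0\leq l<n\}.
\]
Each value of $l$ imposes at most $r$ independent conditions, so
$\dim\mathcal V\leq rn+\dim\mathcal U$. For $f\in\mathcal U$, $e\in B$
and all $s\geq 0$, the Cauchy-Schwarz inequality gives
\[
\sqrt{w_{\min}}\,|\nabla_eA^sf|\leq\sum_{l\geq n}|a_{s,l}|\,\|Z^lf\|_E
\leq\frac{\theta^n}{\sqrt{1-\theta^2}}\,\|f\|_E.
\]
Together with \eqref{history}, this shows that
\begin{equation}\label{small}
\Lip(f)^2\leq\eta\,\|f\|_E^2\quad\text{for }f\in\mathcal U,
\qquad\eta=\frac{c^2\theta^{2n}}{(1-\theta^2)w_{\min}}.
\end{equation}

\textbf{Step 3: The dimension of $\mathcal U$.}
Let $(f_a)$ be an orthonormal basis of $\mathcal U$ for $\|\cdot\|_E$.
For every $e\in E$, the sum $\sum_a(\nabla_ef_a)^2$ is the squared norm
of the functional $\nabla_e$ on $\mathcal U$. By \eqref{small} it is at
most $\eta$. Therefore
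\[
\dim\mathcal U=\sum_{e\in E}w_e\sum_a(\nabla_ef_a)^2
\leq\eta\sum_{e\in E}w_e,
\]
which proves \eqref{count}.

Finally let $\gamma=1/2$ and $c\leq2$, so that $\theta=1/3$. If $r=0$,
let $n\to\infty$. Otherwise take $n=\lceil\log_9(\omega/r)\rceil+1$.
Then $rn\leq r(2+\log_9(\omega/r))$, and the last term of \eqref{count}
is at most $r/2$.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{Tcount}
Let $0<k\leq1$ and let $r$ be the rank of $\{e\in E:\kappa(e)<k\}$.
Then
\[
\#\Big\{i\geq1:\lambda_i\leq\frac k2\Big\}\leq L(r),\qquad
\#\Big\{i\geq1:\lambda_i\geq2-\frac k2\Big\}\leq L(r).
\]
More generally, let $t\geq1$ and let $r_t$ be the rank of
$\{e\in E:\kappa_t(e)<k\}$. Then for each choice of sign,
\[
\#\Big\{i\geq1:\pm(1-\lambda_i)^t\geq1-\frac k2\Big\}\leq L(r_t).
\]
\end{Thm}
\begin{Rmk}
The factor $1/2$ is chosen for convenience. By \eqref{count}, $k/2$ can
be replaced by $\gamma k$ for any $\gamma\in(0,1)$, with the bound
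$C_\gamma\, r\log(2\omega/r)$. For $r=0$ the count vanishes for all
such $\gamma$, which is \eqref{olli}.
\end{Rmk}
\begin{proof}
Take $T=\pm P^t$, $B=\{e:\kappa_t(e)<k\}$ and $\|\cdot\|_*=\Lip$. For
$e\notin B$, Lemma \ref{Lflow} gives
$|\nabla_eTf|\leq(1-k)\Lip(f)$. So \eqref{hyp} holds with $c=1$, and
Lemma \ref{Lcount} applies.
\end{proof}

Choosing $k=\kappa_{(m+1)}$, so that $r\leq m$, we obtain \eqref{main}.
The theorem also shows that a graph with many well separated
communities contains a large forest of edges of low curvature.

\begin{Cor}\label{Ccomm}
Let $k$ and $r$ be as in Theorem \ref{Tcount}. Suppose that
$A_0,\dots,A_j$ are disjoint nonempty sets of vertices, and that the
edges leaving each $A_i$ have total weight at most
$\frac k4\vol(A_i)$. Then $j\leq L(r)$.
\end{Cor}
\begin{proof}
For $f=\sum_ia_i\mathbf 1_{A_i}$, the inequality
$(a-b)^2\leq2a^2+2b^2$ gives
$\|f\|_E^2\leq\frac k2\sum_ia_i^2\vol(A_i)$. By the min-max principle,
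$\lambda_j\leq k/2$.
\end{proof}

\begin{Ex}
Arrange $m+1$ unweighted complete graphs on $n\geq12$ vertices in a
row, and join consecutive ones by $m$ disjoint edges. If $x$ and $y$
lie in the same complete graph, then $m_x$ and $m_y$ share a mass of at
least $1-2/n$. The rest has to travel a distance of at most $3$, so
$\kappa(x,y)\geq1-6/n\geq1/2$. For $k=1/2$ we thus have $r\leq m$,
while the proof of Corollary \ref{Ccomm} gives $\lambda_m\leq k/2$.
Hence Theorem \ref{Tcount} is optimal up to the logarithmic factor.
\end{Ex}

If the curvature is merely nonnegative away from the exceptional edges,
then $P$ need not contract the Lipschitz constant strictly. As in
M\"unch \cite{Mun}, we gain a strict contraction from a concave
function of the distance and a coupling under which the distance
fluctuates. The function must now be so close to linear that a
shortest path cannot cross an edge of vanishing gradient and remain
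extremal.

\begin{Thm}\label{Tnonneg}
Let $r$ be the rank of $\{e\in E:\kappa(e)<0\}$. Then
\[
\#\Big\{i\geq1:\lambda_i\leq\frac{q}{4D^3}\Big\}\leq L(r).
\]
\end{Thm}
\begin{proof}
Let $B=\{e:\kappa(e)<0\}$ and $k=q/(4D^3)$. Put
\[
\phi(s)=s-\frac{s^2}{2D^2},\qquad
\|f\|_*=\max_{x\neq y}\frac{|f(x)-f(y)|}{\phi(d(x,y))}.
\]
On $[0,D]$ we have $\phi'\geq0$ and $s-\frac12\leq\phi(s)\leq s$. In
particular, $\Lip(f)\leq\|f\|_*$. We verify \eqref{hyp} for $T=Q$ and
$c=2$. Since $Q$ has the eigenvalues $1-\lambda_i/2$, the theorem then
follows from Lemma \ref{Lcount}.

Let $x,y$ attain the maximum in $\|Qf\|_*$. Put $\ell=d(x,y)$, and fix
a shortest path from $x$ to $y$. If this path contains an edge of $B$,
then
\[
\Big(\ell-\frac12\Big)\|Qf\|_*\leq|Qf(x)-Qf(y)|
\leq(\ell-1)\|Qf\|_*+|Qf|_B,
\]
so $\|Qf\|_*\leq2|Qf|_B$.

Suppose that it contains no edge of $B$. By the triangle inequality for
$W_1$, there is a coupling $\xi$ of $m_x$ and $m_y$ of cost at most
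$\ell$. Then $\frac12\delta_{(x,y)}+\frac12\xi$ couples $\delta_xQ$ and
$\delta_yQ$ at cost at most $\ell$. Let $z$ be the vertex following $x$
on the path. For each $y'$, remove the mass $\xi(z,y')/2$ from each of
the pairs $(z,y')$ and $(x,y)$, and add it to each of $(z,y)$ and
$(x,y')$. This is possible because $m_x(z)\leq1$, and it preserves the
marginals. It does not increase the cost, because
\[
d(z,y)+d(x,y')\leq(\ell-1)+1+d(z,y')=d(x,y)+d(z,y').
\]
Let $(X,Y)$ have the resulting law and let $R=d(X,Y)$. Then
$\mathbf ER\leq\ell$, and $R=\ell-1$ with probability at least $q/2$.
Hence
\[
\mathbf E\phi(R)=\phi(\ell)+\phi'(\ell)\,\mathbf E(R-\ell)
-\frac{\mathbf E(R-\ell)^2}{2D^2}
\leq\phi(\ell)-\frac q{4D^2}\leq(1-k)\phi(\ell).
\]
Since $|Qf(x)-Qf(y)|\leq\|f\|_*\mathbf E\phi(R)$, we obtain
$\|Qf\|_*\leq(1-k)\|f\|_*$.
\end{proof}

\section{Upper estimates for the eigenvalues in terms of mean curvature and triangles}
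For $x\sim y$ let
\[
I(x,y)=\sum_z\min\{m_x(z),m_y(z)\}.
\]
Only triangles containing $x,y$ and loops at $x$ or $y$ contribute to
this sum. Under any coupling $(X,Y)$ of $m_x$ and $m_y$ we have
$\mathbf P(X=Y)\leq I(x,y)$. An optimal coupling therefore satisfies
\begin{equation}\label{deficit}
\mathbf P\big(d(X,Y)\geq2\big)\leq\mathbf E\,d(X,Y)-\mathbf P(X\neq Y)
\leq I(x,y)-\kappa(x,y).
\end{equation}
This contains the inequality $\kappa\leq I$ of \cite{BJL}.

\begin{Def}
The curvature deficit of an edge is $\sigma(x,y)=I(x,y)-\kappa(x,y)$.
Its quadratic mean is given by
$\|\sigma\|_2^2=\sum_x\sum_{y\sim x}\pi(x)m_x(y)\sigma(x,y)^2$.
\end{Def}

\begin{Thm}\label{Tupper}
Let $\pi_{\max}=\max_x\pi(x)$. There is a universal constant $C$ such
that, for $1\leq j\leq N-1$,
\[
\lambda_j\leq\frac C{q^3}\|\sigma\|_2+\frac Cq\,(j\pi_{\max})^{q^2/128}.
\]
\end{Thm}

We first prove an averaged discrete version of the Li-Yau estimate
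\cite{LY}. As in Salez \cite{Sal}, the entropy of the walk then leads
to small eigenvalues. Let $p_t^x=\delta_xQ^t$. For probability measures
$\mu,\nu$ put
\[
\chi(\mu,\nu)=\sum_z\frac{(\mu(z)-\nu(z))^2}{\mu(z)+\nu(z)}\in[0,2],
\]
with the convention $0/0=0$. Termwise comparison shows that
\begin{equation}\label{hell}
\|\sqrt\mu-\sqrt\nu\|_{\ell^2}^2\leq\chi(\mu,\nu)
\leq2\|\sqrt\mu-\sqrt\nu\|_{\ell^2}^2.
\end{equation}
We write
\[
u_t(x)=\max_{y\sim x}\chi(p_t^x,p_t^y),\qquad
U_t=\sum_x\pi(x)u_t(x),\qquad S=\frac{288}{q^2}\|\sigma\|_2.
\]

\begin{Lem}\label{Lriccati}
For all $t\geq0$ we have $U_t\leq S+\dfrac{64}{q(t+1)}$.
\end{Lem}
\begin{proof}
Fix $x\sim y$ and an optimal coupling $\xi$ of $m_x$ and $m_y$. The
pair $(\mu,\nu)=(p_{t+1}^x,p_{t+1}^y)$ is a convex combination
$\sum_ic_i(\mu_i,\nu_i)$. One term is $(\mu_0,\nu_0)=(p_t^x,p_t^y)$,
with $c_0=1/2$. The others are the pairs $(p_t^{x'},p_t^{y'})$, with
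weights $\xi(x',y')/2$. Put $g=(\mu-\nu)/(\mu+\nu)$ and
$g_i=(\mu_i-\nu_i)/(\mu_i+\nu_i)$. Expanding the squares gives
\begin{equation}\label{gain}
\sum_ic_i\chi(\mu_i,\nu_i)-\chi(\mu,\nu)
=\sum_ic_i\sum_z(\mu_i+\nu_i)(z)\,(g_i(z)-g(z))^2.
\end{equation}

Let $\beta=p_t^y$ and $\chi_0=\chi(p_t^x,p_t^y)$, and write $\beta(g)$
for the integral of $g$. Since $\nu_0=\beta$, we have
$\beta(g_0)=-\chi_0/2$. The terms with $x'=y$ have total weight at
least $q/2$. For them $\mu_i=\beta$, so
$\beta(g_i)=\chi(\mu_i,\nu_i)/2\geq0$. For these terms and for $i=0$,
the inner sum in \eqref{gain} is at least $(\beta(g_i)-\beta(g))^2$. If
$\beta(g)\geq-\chi_0/4$, we keep only the term $i=0$. Otherwise we keep
only the terms with $x'=y$. In either case the right side of
\eqref{gain} is at least $q\chi_0^2/32$.

If $d(x',y')\leq1$, then $\chi(p_t^{x'},p_t^{y'})\leq u_t(x')$. For any
other pair in the support of $\xi$, we use \eqref{hell} and the
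triangle inequality along $x',x,y,y'$. This gives
$\chi(p_t^{x'},p_t^{y'})\leq6(2u_t(x)+u_t(y))$. By \eqref{deficit},
\[
\chi(p_{t+1}^x,p_{t+1}^y)\leq\frac{\chi_0}2-\frac{q\chi_0^2}{32}
+\frac12Pu_t(x)+3\sigma(x,y)\big(2u_t(x)+u_t(y)\big).
\]
The function $s/2-qs^2/32$ increases on $[0,2]$, so we may replace
$\chi_0$ by $u_t(x)$. We now maximize over $y$, bound the maximum of
the last term by its sum with the weights $m_x(y)/q$, and average over
$x$. With $\|u_t\|^2=(u_t,u_t)\geq U_t^2$, the invariance of $\pi$ and
the Cauchy-Schwarz inequality give
\[
U_{t+1}\leq U_t-\frac q{32}\|u_t\|^2+\frac9q\|\sigma\|_2\|u_t\|
\leq U_t-\frac q{64}\big(U_t^2-S^2\big).
\]

As $U_t\leq2$, we may assume that $S\leq2$. Put $a=q/64$ and
$v_t=U_t-S$, so that $v_{t+1}\leq v_t(1-a(U_t+S))$. If $v_t\leq0$, then
$v_{t+1}\leq0$. If $v_t>0$, then $v_{t+1}\leq v_t/(1+av_t)$. Since
$v_0\leq1/a$, induction yields $v_t\leq1/(a(t+1))$.
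\end{proof}

\begin{proof}[Proof of Theorem \ref{Tupper}]
\textbf{Step 1: Entropy.}
Let $H_t=-\sum_{x,z}\pi(x)p_t^x(z)\log p_t^x(z)$, so that $H_0=0$. We
have $p_{t+1}^x=\sum_yQ(x,y)p_t^y$. The invariance of $\pi$ and the
inequality $\log s\leq s-1$ give
\begin{align*}
H_{t+1}-H_t&=\sum_{x,y,z}\pi(x)Q(x,y)\,p_t^y(z)
\log\frac{p_t^y(z)}{p_{t+1}^x(z)}\\
&\leq\sum_{x,y,z}\pi(x)Q(x,y)
\frac{(p_t^y(z)-p_{t+1}^x(z))^2}{p_{t+1}^x(z)}.
\end{align*}
A mean minimizes the mean square deviation, so the last sum can only
grow if we replace $p_{t+1}^x(z)$ in the numerator by $p_t^x(z)$. For
$y\sim x$ we have $p_{t+1}^x\geq Q(x,y)(p_t^x+p_t^y)$. As $x$ has at
most $1/q$ neighbors, it follows that $H_{t+1}-H_t\leq U_t/q$. By
Lemma \ref{Lriccati},
\begin{equation}\label{entropy}
H_t\leq\frac{65+64\log t}{q^2}\qquad\text{if }t\geq1\text{ and }tS\leq1.
\end{equation}

\textbf{Step 2: Test functions.}
Fix $t\geq1$. Put $b=e^{-2H_t}/4$ and
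\[
F_z(x)=\big(\sqrt{p_t^x(z)}-\sqrt b\big)_+.
\]
By Markov's inequality, the pairs $(x,z)$ with $p_t^x(z)\geq4b$ carry
at least half of the probability measure $\pi(x)p_t^x(z)$. For these
pairs $F_z(x)^2\geq p_t^x(z)/4$. Using also \eqref{hell}, we find
\[
\sum_z(F_z,F_z)\geq\frac18,\qquad
\sum_z(F_z,-\Delta F_z)\leq\frac{U_t}2.
\]
Since $\sum_x\pi(x)p_t^x(z)=\pi(z)$, the support of $F_z$ has
$\pi$-measure at most $\pi_{\max}/b$. Moreover $\sum_zF_z^2\leq1$. The
Cauchy-Schwarz inequality therefore gives
$\sum_z(F_z,\varphi_i)^2\leq\pi_{\max}/b$ for every $i$. Expanding each
$F_z$ in eigenfunctions and separating $i<j$ from $i\geq j$, we get
\[
\frac18\leq\frac{j\pi_{\max}}b+\frac{U_t}{2\lambda_j}.
\]
Hence $\lambda_j\leq8U_t$ whenever $64j\pi_{\max}e^{2H_t}\leq1$.

\textbf{Step 3: The choice of $t$.}
Let $\rho=\max\{S,\,3(j\pi_{\max})^{q^2/128}\}$. It suffices to show
that $\lambda_j\leq520\rho/q$. This is trivial if $\rho>1$. Otherwise
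take $t=\lfloor1/\rho\rfloor$. By \eqref{entropy},
\[
2H_t+\log64\leq\frac{128\log(3t)}{q^2}\leq\log\frac1{j\pi_{\max}}.
\]
Step 2 and Lemma \ref{Lriccati} now give
$\lambda_j\leq8(\rho+64\rho/q)\leq520\rho/q$.
\end{proof}

\begin{Cor}
Let $G$ be an unweighted graph without loops and triangles, of degree
at most $d$. Let $\varepsilon$ be the proportion of its edges with
$\kappa<0$. Then, with a universal constant $C$,
\[
\lambda_1\leq C\Big(d^3\sqrt\varepsilon+d\,(d/N)^{1/(128d^2)}\Big).
\]
In particular, there is a universal $c>0$ such that every such graph
with $\lambda_1\geq\lambda>0$ satisfies
$\varepsilon\geq c\lambda^2/d^6$, once $N$ is large in terms of $d$ and
$\lambda$.
\end{Cor}
\begin{proof}
Here $I=0$, so $\sigma=-\kappa\in[0,2]$ and
$\|\sigma\|_2\leq2\sqrt\varepsilon$. Apply Theorem \ref{Tupper} with
$q=1/d$ and $\pi_{\max}\leq d/N$.
\end{proof}

\begin{thebibliography}{99}

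\bibitem{BCH} S. Bai, H. Cheng and B. Hua, \emph{Bounded-degree graphs
with nonnegative Ollivier-Ricci curvature have polynomial volume
growth}, arXiv:2612.08697.

\bibitem{BJL} F. Bauer, J. Jost and S. Liu, \emph{Ollivier-Ricci
curvature and the spectrum of the normalized graph Laplace operator},
Math. Res. Lett. 19 (2012), 1185--1205.

\bibitem{BHM} C. Brena, T. Hutchcroft and F. M\"unch, \emph{Transitive
graphs of non-negative Ollivier--Ricci curvature have polynomial
growth}, arXiv:2512.03968v2.

\bibitem{DLZ} Y. Ding, S. Liu and C. Zhou, \emph{A short proof of
polynomial growth under nonnegative Ollivier--Ricci curvature},
arXiv:2612.15157.

\bibitem{HM} M. Hehl and F. M\"unch, \emph{Betti number estimates for
non-negatively curved graphs}, preprint.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{Mun} F. M\"unch, \emph{Non-negative Ollivier curvature on
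graphs, reverse Poincar\'e inequality, Buser inequality, Liouville
property, Harnack inequality and eigenvalue estimates},
arXiv:1907.13514.

\bibitem{MR} F. M\"unch and C. Rose, \emph{Spectrally positive
Bakry-\'Emery Ricci curvature on graphs}, arXiv:1912.06438.

\bibitem{MS} F. M\"unch and J. Salez, \emph{Mixing time and expansion
of non-negatively curved Markov chains}, J. \'Ec. polytech. Math. 10
(2023).

\bibitem{NLLG} C.-C. Ni, Y.-Y. Lin, F. Luo and J. Gao, \emph{Community
detection on networks with Ricci flow}, Sci. Rep. 9 (2019).

\bibitem{Oll} Y. Ollivier, \emph{Ricci curvature of Markov chains on
metric spaces}, J. Funct. Anal. 256 (2009), 810--864.

\bibitem{Oll2} Y. Ollivier, \emph{A survey of Ricci curvature for
metric spaces and Markov chains}, Adv. Stud. Pure Math. 57 (2010),
343--381.

\bibitem{Sal} J. Salez, \emph{Sparse expanders have negative
curvature}, Geom. Funct. Anal. 32 (2022), 1486--1513.

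\bibitem{Sch} H. Schneider, \emph{An inequality for latent roots
applied to determinants with dominant principal diagonal}, J. London
Math. Soc. 28 (1953), 8--20.

\bibitem{Vey} L. Veysseire, \emph{A harmonic mean bound for the
spectral gap of the Laplacian on Riemannian manifolds}, C. R. Math.
Acad. Sci. Paris 348 (2010), 1319--1322.

\end{thebibliography}
\end{document}
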